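\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\overline{B}}

\title{\bf Relative Fatou's Theorem for Parabolic Equations in
Time-dependent Non-tangentially Accessible Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doob proved that the ratio $u/h$ of two positive harmonic functions in a ball
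has non-tangential limits almost everywhere with respect to the boundary
measure of $h$. We prove the corresponding theorem for uniformly parabolic
equations, in divergence form with measurable coefficients or in nondivergence
form with continuous coefficients. If $u$ and $h$ are nonnegative solutions in a
parabolic non-tangentially accessible domain, with boundary measures $\nu_u$ and
$\nu_h$, then $u/h$ tends to $d\nu_u/d\nu_h$ through every forward parabolic
cone at $\nu_h$-almost every initial, lateral and corner point. The measure
$\nu_h$ may be singular and need not be doubling. We also obtain a weak type
maximal inequality whose constant does not depend on $h$. For the heat equation
in a quarter plane we show that convergence fails along every approach sequence
which does not eventually stay in a forward cone. In particular, it fails along
the normal to the lateral boundary.
\end{abstract}

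\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 31B25,
35K10; Secondary 60J45, 60J50, 42B25

\medskip
\noindent{\bf Keywords and phrases:} relative Fatou's theorem, parabolic
equation, parabolic limit, conditioned diffusion, Harnack inequality, maximal
inequality, Lyons--Sullivan discretization

\section{Introduction}

The study of almost everywhere boundary limits begins with the 1906 theorem of
Fatou \cite{F} on harmonic functions in the disk. In 1959 Doob \cite{D1} found
its relative form: for positive harmonic functions $u$ and $h$ in a ball, $u/h$
has a non-tangential limit outside a set which is null for the boundary measure
of $h$. This measure is arbitrary, so the theorem gives information on sets
which surface measure does not see. Its relation to fine limits was studied by
Brelot and Doob \cite{BD}. It was extended to Lipschitz domains by Wu \cite{Wu}
and to stable processes in $\kappa$-fat open sets by Kim \cite{K}.

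For parabolic equations the case $h=1$ is well understood. Kemper \cite{Ke}
proved that nonnegative temperatures in Lip$(1,1/2)$ domains have parabolic
limits almost everywhere with respect to caloric measure. Fabes, Garofalo and
Salsa \cite{FGS}, Heurteaux \cite{H} and Frentz and G\"otmark \cite{FG} treated
operators with variable coefficients. Kor\'anyi and Taylor \cite{KT} and Mair
\cite{M1,M2} derived such theorems from fine limits, and Sarkar \cite{Sa}
characterized the individual initial points at which a positive temperature has
a parabolic limit.

Less is known about $u/h$. The almost everywhere theorems just quoted cover only
the absolutely continuous part of the measure of $h$. Doob's general theory
gives fine limits, that is, limits along conditioned paths (see \cite{D3}). For
the heat equation in a slab one also has limits along the normal to the initial
hyperplane (see \cite{D2,D3,Wa}), since the Gauss kernel is radially decreasing
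and Besicovitch's differentiation theorem applies. To our knowledge the
parabolic counterpart of the theorems of Doob and Wu, with approach through
cones and an arbitrary $h$, has remained open, even for the heat equation.

The difficulty is the time lag in the parabolic Harnack inequality. In the
elliptic case $u/h$ is almost constant on small Whitney balls, so a limit along
a conditioned path which hits these balls is a non-tangential limit. Ratios of
temperatures have no such property. The ratio of the Gauss kernels with poles at
$1$ and $-1$ is $e^{x/t}$, which varies by a factor $e^{2/\sqrt t}$ over
$|x|\le\sqrt t$. The backward Harnack inequality, which removes the lag, does
not hold for general nonnegative solutions.

In this paper we settle the problem for uniformly parabolic operators in
divergence and nondivergence form. Our domains include slabs, cylinders over
non-tangentially accessible domains, and Lip$(1,1/2)$ graph domains. For any
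nonnegative solutions $u$ and $h$ we show that
\[
\lim_{\Gamma_\beta(z)\ni p\to z}\frac{u(p)}{h(p)}=\frac{d\nu_u}{d\nu_h}(z)
\qquad\text{for $\nu_h$-a.e. $z$ and every $\beta>1$,}
\]
where $\Gamma_\beta(z)$ is a parabolic cone opening towards the future (Theorem
\ref{T:Fatou}). We also prove the corresponding weak type inequality (Theorem
\ref{T:max}). When $h=1$, cones at lateral points may open in both time
directions. For general $h$ they may not: in the quarter plane, an approach
sequence gives almost everywhere convergence for all $u$ and $h$ if and only if
it eventually lies in a forward cone (Theorem \ref{T:sharp}).

As in the probabilistic proofs of the elliptic theorems in \cite{B} and
\cite{K}, we use a lower bound for the probability that a conditioned process
hits a Whitney ball in the cone, and a 0-1 law. The new step is Proposition
\ref{P:split}, which replaces the missing oscillation estimate. The one-sided
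Harnack inequality says that the exit distribution from any point of a slightly
later box contains a fixed fraction of the exit distribution from a given point
$p$. Splitting off this fraction lets us treat the single point $p$ as a set
which the process can hit. This splitting is the one used by Furstenberg
\cite{Fu} and by Lyons and Sullivan \cite{LS} to discretize Brownian motion. We
apply it at points where $u/h$ is large.

We also need a Carleson estimate and a doubling estimate. Versions of these are
known in several settings (see \cite{Ke,FGS,FSY,SY,HLN}). We include short
proofs of the forms we use, based on the box argument of Bass and Burdzy
\cite{BB}.

Section 2 describes the operators, the domains and the conditioned processes.
In Section 3 we prove the boundary estimates, the maximal inequality and the
relative Fatou theorem. In Section 4 we identify $\nu_h$ with the classical
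representing measures and show that the approach regions are optimal.

The letters $c$ and $C$ stand for positive constants that may differ at each
occurrence. They never depend on the solutions under consideration or on the
scale.

\section{Preliminaries}

Let $n\ge1$. For $p=(x,t)\in\RR^{n}\times\RR$ put $t(p):=t$. We use the metric
\[
d((x,t),(y,s)):=\max\{|x-y|,\ |t-s|^{1/2}\},
\]
and $B(p,r)$, $\cB(p,r)$ are its open and closed balls. Their volume is a
constant multiple of $r^{n+2}$.

Let $(X_s,\PP_p)$ be a strong Markov process on $\RR^{n+1}$ with continuous
paths and Borel transition function, such that $t(X_s)=t(X_0)-s$. Put
$T_F:=\inf\{s\ge0:X_s\in F\}$ and $\tau_U:=T_{U^c}$.

\begin{defn}
A locally bounded Borel function $v$ on an open set $U$ is \emph{parabolic} in
$U$ if $v(p)=\E_p[v(X_{\tau_V})]$ whenever $V$ is open and relatively compact
in $U$ and $p\in V$.
\end{defn}

By the strong Markov property, $\E_\cdot[f(X_{\tau_U})]$ is parabolic in $U$
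when $f$ is bounded and Borel and $\tau_U$ is finite. Our only assumption on $X$
is the following.

\begin{description}
\item[(H)] Parabolic functions are continuous. There is $J\ge1$ such that, if
$0<r\le1$ and $v\ge0$ is parabolic in $B(p,4r)$, then
\[
v(p)\le J\,v(q)\qquad\text{whenever } d(p,q)\le2r\text{ and }t(q)\ge t(p)+r^2 .
\]
\end{description}

Let $A(x,t)$ be a bounded, symmetric, uniformly positive definite matrix on
$\RR^{n+1}$. Consider $\partial_tv=Lv$, where
\begin{equation}\label{ops}
L=\operatorname{div}(A\nabla)\ \text{ with $A$ measurable},\qquad\text{or}\qquad
L=\sum_{i,j}A_{ij}\partial_i\partial_j\ \text{ with $A$ continuous}.
\end{equation}
It is classical that $L-\partial_t$ generates a process $X$ as above, whose
parabolic functions are the continuous weak solutions in the first case and the
strong solutions in the second (see \cite{A,SV}). Then (H) is the Harnack
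inequality of Moser \cite{Mo} in the first case, and that of Krylov and Safonov
\cite{KS} in the second.

Let $N\ge1$ and $0<\ell\le1$. An \emph{$(N,\ell)$-path} from $p$ to $q$ in an
open set $U$ is the graph of a function $\gamma:[t(p),t(q)]\to\RR^n$, with end
points $p$ and $q$, such that
\[
\ell^2/N\le t(q)-t(p)\le N\ell^2,\qquad \operatorname{Lip}\gamma\le N/\ell,\qquad
B((\gamma(t),t),\ell/N)\subset U\ \text{ for all }t .
\]

\begin{lemma}\label{L:path}
Suppose there is an $(N,\ell)$-path from $p$ to $q$ in $U$. Then
\begin{description}
\item[(a)] $v(p)\le C(N,J)\,v(q)$ for every nonnegative parabolic function $v$
in $U$;
\item[(b)] $\PP_q(T_{\cB(p,\eps\ell)}<\tau_U)\ge c(N,J,\eps)$ for every
$\eps>0$.
\end{description}
\end{lemma}

\begin{proof}
(a) Cut $[t(p),t(q)]$ into $\lceil16N^3\rceil$ intervals of equal length $r^2$.
Then $4r\le\ell/N$, and $\gamma$ moves by at most $Nr^2/\ell\le r$ on each
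interval. Apply (H) to each of them.

(b) We may assume $\eps\le1/N$. Let
\[
U':=(U\cap\{t>t(p)\})\cup B(p,\eps\ell),\qquad
v(y):=\PP_y\bigl(t(X_{\tau_{U'}})<t(p)\bigr).
\]
The function $v$ is parabolic in $U'$, $v(p)=1$, and $v(q)$ is at most the
probability in (b). A point of the path with $t\le t(p)+(\eps\ell/2)^2$ is
within distance $\eps\ell/2$ of $p$. Hence the path is a $(2/\eps,\ell)$-path
in $U'$, and (a) applies.
\end{proof}

Let $\Omega$ be a nonempty open subset of $\RR^n\times(0,\infty)$ and let
$\delta(p):=d(p,\Omega^c)$. For $p\in\Omega$ this distance is attained on
$\partial\Omega$. A pair $(p,q)$ of points of $\Omega$ is
\emph{$(\eta,\ell)$-admissible} if
\[
d(p,q)\le\ell,\qquad \min\{\delta(p),\delta(q)\}\ge\eta\ell,\qquad
t(q)-t(p)\ge(\eta\ell)^2 .
\]
The next definition is a time-directed version of that of Jerison and Kenig
\cite{JK} (compare \cite{HLN}). It treats the initial and the lateral boundary
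together.

\begin{defn}\label{D:NTA}
$\Omega$ is a \emph{parabolic non-tangentially accessible (NTA) domain} if there
are $\kappa\in(0,1/2]$, $R\in(0,1]$ and a function $N(\cdot)$ with the following
properties.
\begin{description}
\item[(1)] For $z\in\partial\Omega$ and $0<r\le R$, the ball $B(z,r)$ contains
points $a=a(r,z)$ and $a^*=a^*(r,z)$ with
\[
B(a,\kappa r)\subset\Omega,\quad t(a)\ge t(z)+(\kappa r)^2,\qquad
B(a^*,\kappa r)\subset\Omega^c,\quad t(a^*)\le t(z)-(\kappa r)^2 .
\]
\item[(2)] If $\eta>0$, $0<\ell\le R$ and $(p,q)$ is $(\eta,\ell)$-admissible,
there is an $(N(\eta),\ell)$-path from $p$ to $q$ in $\Omega$.
\item[(3)] Any $p,q\in\Omega$ with $t(p)<t(q)$ are joined in $\Omega$ by the
graph of a Lipschitz function of $t$.
\end{description}
\end{defn}

The half-space $\RR^n\times(0,\infty)$ is an example. So is $D\times(0,\infty)$
for a bounded NTA domain $D$: for (2), follow a Harnack chain of $D$ at constant
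speed. A third example is $\{x_n>\varphi(x',t),\ t>0\}$, where
$|\varphi(x',t)-\varphi(y',s)|\le C(|x'-y'|+|t-s|^{1/2})$. Here a path for (2)
rises quickly in the direction $x_n$ by a large multiple of $\ell$, crosses over
and descends.

From now on $\Omega$ is a parabolic NTA domain, $M:=2/\kappa\ge4$ and
$\zeta:=\tau_\Omega$. By Lemma \ref{L:path}, if $\ell\le R$ and $(p,q)$ is
$(\eta,\ell)$-admissible, then
\begin{equation}\label{adm}
v(p)\le C(\eta)\,v(q)\qquad\text{and}\qquad
\PP_q\bigl(T_{\cB(p,\eta\ell)}<\zeta\bigr)\ge c(\eta)
\end{equation}
for every $v\ge0$ which is parabolic in $\Omega\cap\{t<t(q)+\ell^2\}$.

Fix $T\in(0,\infty]$ and $p_0\in\Omega_T:=\Omega\cap\{t<T\}$. Let $\mathcal H$
be the cone of nonnegative parabolic functions in $\Omega_T$. Let $\tau_k$ be
the exit times from an increasing sequence of relatively compact open subsets
exhausting $\Omega_T$.

We recall the standard properties of conditioned processes (see \cite{D3}). For
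$v\in\mathcal H$ and $p\in\Omega_T$, let $\Q^v_p$ be $v(p)$ times the law of
Doob's $v$-transform of $X$ killed at $\zeta$, started from $p$. If $v(p)=0$,
let $\Q^v_p=0$. This measure has total mass $v(p)$ and is additive in $v$. It is
carried by continuous paths $X:[0,\zeta)\to\Omega_T\cap\{v>0\}$ for which
$\tau_k<\zeta$ and $\tau_k\uparrow\zeta\le t(p)$. For a stopping time $S$, an
$\FF_S$-measurable $\Psi\ge0$ and a path functional $\Phi\ge0$,
\begin{equation}\label{markov}
\Q^v_p[\Psi\cdot\Phi\circ\theta_S;\,S<\zeta]
=\E_p\bigl[\Psi\,\Q^v_{X_S}[\Phi];\,S<\zeta\bigr].
\end{equation}
In particular $\Q^v_p[\Psi;\,S<\zeta]=\E_p[\Psi\,v(X_S);\,S<\zeta]$.

Call $\Phi$ \emph{invariant} if $\Phi\circ\theta_s=\Phi$ for all $s<\zeta$. If
$\Phi\ge0$ is bounded and invariant, then (\ref{markov}) gives
\begin{equation}\label{inv}
v_\Phi:=\Q^v_\cdot[\Phi]\in\mathcal H,\qquad \Q^{v_\Phi}_p=\Phi\,\Q^v_p .
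\end{equation}
If $u,v\in\mathcal H$ and $u\le v$, the martingale convergence theorem shows
that
\begin{equation}\label{mart}
W:=\lim_{s\uparrow\zeta}\frac{u(X_s)}{v(X_s)}\ \text{ exists $\Q^v_p$-a.e.,}
\qquad \Q^u_p=W\,\Q^v_p .
\end{equation}
Taking the upper limit, with $0/0:=0$, makes $W$ invariant.

We omit the subscript $p$ when $p=p_0$. Let $Z:=\lim_{s\uparrow\zeta}X_s$ if
this limit exists, in which case $Z\in\partial\Omega$, and let $Z:=\infty$
otherwise.

\begin{defn}
For $h\in\mathcal H$ and a Borel set $F\subset\partial\Omega$, put
\[
h_F(p):=\Q^h_p(Z\in F),\qquad \nu_h(F):=h_F(p_0).
\]
We call $\nu_h$ the \emph{boundary measure} of $h$.
\end{defn}

Thus $h_F\in\mathcal H$, and $\nu_h$ is a finite measure carried by
$\partial_0\Omega:=\partial\Omega\cap\{t<t(p_0)\}$. The measure $\nu_1$ is the
parabolic measure at $p_0$. Analytic descriptions of $\nu_h$ are given in
Theorem \ref{T:conv} and Proposition \ref{P:kernel}.

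\section{Relative Fatou's Theorem for Parabolic Functions}

We begin with the boundary estimates. The first says that $X$ rarely travels far
inside a narrow set.

\begin{lemma}\label{L:thin}
Let $0<\rho\le R/M$, let $I$ be an interval of length at most $\rho^2$ (possibly
empty), and let $V:=\{q\in\Omega:\delta(q)\le\rho\text{ or }t(q)\in I\}$. Then
for all $p$ and all $\ell>0$,
\[
\PP_p\bigl(X_s\in V\text{ for all }s<\tau_{B(p,\ell)}\bigr)\le Ce^{-c\ell/\rho}.
\]
\end{lemma}

\begin{proof}
We claim that there are $M_1,c_0>0$ such that, from any $q\in V$, the process
enters $V^c$ before leaving $B(q,M_1\rho)$ with probability at least $c_0$.

Suppose $\delta(q)\le\rho$. Let $z\in\partial\Omega$ be nearest to $q$ and let
$a^*=a^*(M\rho,z)$. Then $t(q)-t(a^*)\ge3\rho^2$, $d(q,a^*)\le(M+1)\rho$ and
$\cB(a^*,\rho)\subset\Omega^c$. Apply Lemma \ref{L:path}(b) to the segment from
$a^*$ to $q$. Suppose next that $t(q)\in I$. By the same lemma, with probability
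at least $c$ the process hits $\cB(q-(0,4\rho^2),\rho)$ before leaving
$B(q,4\rho)$. Its time coordinate is then outside $I$, so either it is outside
$V$ or the first case applies. This proves the claim.

The strong Markov property at successive exits from balls of radius $M_1\rho$
now bounds the probability in the lemma by
$(1-c_0)^{\lfloor\ell/(M_1\rho)\rfloor}$.
\end{proof}

Put $\Lambda:=6M^2$. For $z\in\partial_0\Omega$ and compact
$K\subset\partial_0\Omega$, let
\[
r_z:=\frac{1}{4\Lambda}\min\bigl\{R,\ (t(p_0)-t(z))^{1/2}\bigr\},\qquad
r_K:=\min_{z\in K}r_z .
\]
With these restrictions on the scale, every use of (\ref{adm}) below has
$\ell\le R$ and $t(q)+\ell^2<t(p_0)$.

The next proposition is our form of the Carleson estimate. It assumes nothing
about the boundary values of $v$.

\begin{prop}\label{P:carleson}
If $v\in\mathcal H$, $z\in\partial_0\Omega$, $0<r\le r_z$ and
$q\in\Omega\cap\cB(z,2r)$, then
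\[
\Q^v_q(\tau_{B(q,r)}<\zeta)\le C\,v(a(\Lambda r,z)).
\]
\end{prop}

\begin{proof}
We first show that, for some constant $m>0$,
\begin{equation}\label{growth}
v(y)\le C\,(r/\delta(y))^{m}\,v(a(\Lambda r,z)),\qquad
y\in\Omega\cap\cB(z,3r).
\end{equation}
If $w\in\partial\Omega$, $d(y',w)\le\rho$ and $\delta(y')\ge\rho/M^2$, then
$t(a(M\rho,w))-t(y')\ge3\rho^2$, and so $(y',a(M\rho,w))$ is
$(1/(2M^3),2M\rho)$-admissible. Now let $w\in\partial\Omega$ be nearest to $y$,
and let $k\ge1$ be the least integer with $M^k\delta(y)>3r$. The observation
applies to consecutive terms of
\[
y,\quad a(M\delta(y),w),\quad\dots,\quad a(M^k\delta(y),w),\quad a(\Lambda r,z).
\]
For the last pair we use it with $z$ in place of $w$ and $\rho=6Mr$. Since
$k\le1+\log_M(3r/\delta(y))$, (\ref{adm}) gives (\ref{growth}).

Define
\[
S:=\inf\bigl\{s\ge0:\ \delta(X_s)\ge(r-d(X_s,q))^2/r\bigr\}\le\tau_{B(q,r)} .
\]
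On $\{S<\zeta\}$ we have $d(X_S,q)<r$, since otherwise continuity would give
$\delta(X_S)=0$. Let $d_j:=r(1-2^{-j})$ and
\[
A_j:=\{S<\zeta,\ d_j\le d(X_S,q)<d_{j+1}\},\qquad j\ge0 .
\]
On $A_j$ we have $\delta(X_S)\ge4^{-j-1}r$.

Let $j\ge2$ and consider a path in $A_j$. Follow it from the first time its
distance from $q$ is $d_{j-1}$ until it has moved a further distance $2^{-j}r$.
During this period $r(1-3\cdot2^{-j})<d(X_s,q)<d_j$. Hence $s<S$ and
$0<\delta(X_s)\le9\cdot4^{-j}r$. By Lemma \ref{L:thin},
$\PP_q(A_j)\le C\exp(-c2^j)$. Therefore, by (\ref{markov}) and (\ref{growth}),
\[
\Q^v_q(\tau_{B(q,r)}<\zeta)\le\E_q[v(X_S);\,S<\zeta]
\le C\,v(a(\Lambda r,z))\sum_{j\ge0}4^{jm}e^{-c2^j}. \qedhere
\]
\end{proof}

\begin{thm}\label{T:conv}
Let $v\in\mathcal H$. For $\Q^v$-a.e. path, if $X_s$ has a limit point
$z\in\partial\Omega$ as $s\uparrow\zeta$, then $Z=z$. Consequently $\nu_v$ is
the vague limit on $\RR^{n+1}$ of the measures $v(y)\PP(X_{\tau_k}\in dy)$.
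\end{thm}

\begin{proof}
Fix $w\in\partial_0\Omega$ and $r\le r_w$. Let $S_1:=T_{\cB(w,2r)}$. Let $S_k'$
be the first exit from $B(X_{S_k},r)$ after $S_k$, and let $S_{k+1}$ be the
first entry into $\cB(w,2r)$ at or after $S_k'$. By (\ref{markov}) and
Proposition \ref{P:carleson},
\[
\Q^v(S_k'<\zeta)\le C\,v(a(\Lambda r,w))\,\PP(S_k<\zeta).
\]
The right side tends to $0$, because the unconditioned path is uniformly
continuous on $[0,t(p_0)]$. Now suppose a path has a limit point
$z\in\partial\Omega$ but does not converge. Then $z\in\partial_0\Omega$. For
some $w$ in a fixed countable dense subset of $\partial_0\Omega$ and some
rational $r\le r_w$, we have $S_k'<\zeta$ for all $k$. This proves the first
assertion.

All finite limit points of $X_{\tau_k}$ lie on $\partial\Omega$. So for
$f\in C_c(\RR^{n+1})$,
\[
\E[(fv)(X_{\tau_k})]=\Q^v[f(X_{\tau_k})]\longrightarrow\Q^v[f(Z);\,Z\ne\infty].
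\qedhere
\]
\end{proof}

In what follows $K$ denotes a compact subset of $\partial_0\Omega$, and
constants may depend on $K$ and $p_0$. Put $D(r,z):=\cB(a(r,z),\kappa r/2)$.
Every $q\in D(M\rho,z)$ satisfies
\begin{equation}\label{Dball}
\delta(q)\ge\rho,\qquad d(q,z)\le(M+1)\rho,\qquad t(q)\ge t(z)+3\rho^2 .
\end{equation}

\begin{lemma}\label{L:doubling}
For $z\in K$ and $0<r\le r_K$,
\[
\PP(T_{\cB(z,r)}<\zeta)\le C\,\PP(T_{D(r,z)}<\zeta).
\]
\end{lemma}

\begin{proof}
Write $\phi(r)$ for the probability on the left and $\chi(r)$ for the one on the
right. By (\ref{Dball}), (\ref{adm}) and the strong Markov property,
$\chi(\rho)\ge c_1\chi(M\rho)$ whenever $M\rho\le r_K$. So for
$\vartheta=M^{-k}$, with $k\ge1$ to be chosen,
\begin{equation}\label{chi}
\chi(\vartheta r)\ge c_1^k\,\chi(r).
\end{equation}

Let
\[
G:=\{q\in\cB(z,r):\ \delta(q)\ge\vartheta r,\ \ t(q)\ge t(z)+2\vartheta^2r^2\}.
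\]
For $q\in G$, the pair $(a(\vartheta r,z),q)$ is
$(\kappa\vartheta/4,2r)$-admissible. Hence
$\PP(T_G<\zeta)\le C_\vartheta\,\chi(\vartheta r)$.

Consider a path which, before $\zeta$, hits $\cB(z,\vartheta r)$ but not $G$.
Follow it from its first entry into $\cB(z,r/2)$ until it has moved a further
distance $r/4$. During this period it stays in $\Omega\cap B(z,r)$ and has not
yet reached $\cB(z,\vartheta r)$. Its time coordinate is decreasing, so it is
still at least $t(z)-\vartheta^2r^2$. Since the path avoids $G$, at each moment
either $\delta(X_s)<\vartheta r$ or
$t(X_s)\in[t(z)-\vartheta^2r^2,\,t(z)+2\vartheta^2r^2]$. Lemma \ref{L:thin} with
$\rho=2\vartheta r$ gives
\[
\phi(\vartheta r)\le Ce^{-c/\vartheta}\phi(r)+C_\vartheta\,\chi(\vartheta r),
\]
where $C$ and $c$ do not depend on $\vartheta$. Fix $k$ so large that
$C\exp(-cM^k)\le c_1^k/2$.

The points $a(r,z)$ with $z\in K$ and $\vartheta r_K\le r\le r_K$ lie in a
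compact subset of $\Omega\cap\{t<t(p_0)\}$. Each of the corresponding balls
$D(r,z)$ contains one of finitely many fixed balls centered in that set. By
Definition \ref{D:NTA}(3) and Lemma \ref{L:path}(b), $\chi(r)\ge c$ for these
$z$ and $r$. By (\ref{chi}), $\chi$ is positive on $(0,r_K]$ and
\[
\frac{\phi(\vartheta r)}{\chi(\vartheta r)}\le\frac12\,\frac{\phi(r)}{\chi(r)}
+C_\vartheta,\qquad 0<r\le r_K .
\]
Iterating from the range $[\vartheta r_K,r_K]$ proves the lemma.
\end{proof}

\begin{defn}\label{D:cone}
For $z\in\partial\Omega$ and $\beta>1$, the \emph{forward parabolic cone} at $z$
with aperture $\beta$ is
\[
\Gamma_\beta(z):=\bigl\{p\in\Omega:\ d(p,z)<\beta\,\delta(p),\ \
d(p,z)^2<\beta^2\,(t(p)-t(z))\bigr\}.
\]
\end{defn}

If $\beta\ge1/\kappa$, this cone contains all the points $a(r,z)$ and so
accumulates at $z$. In $\RR^n\times(0,\infty)$ the cone at $(y,0)$ is the usual
paraboloid $\{|x-y|<\beta\sqrt t\}$.

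To $p\in\Omega$ with $\delta(p)\le1$ we attach $\rho_p:=\delta(p)/8$ and the
sets
\[
U_p:=B(p,4\rho_p),\qquad
E_p:=\{q:\ d(p,q)\le2\rho_p,\ \ t(q)\ge t(p)+\rho_p^2\}\subset U_p .
\]
By (H), $v(p)\le J\inf_{E_p}v$ for every $v\ge0$ which is parabolic in $U_p$.
The \emph{shadow} of $p$ is
\[
\Delta_\beta(p):=\{z\in K:\ p\in\Gamma_\beta(z),\ \ d(p,z)\le r_K/M\}.
\]

\begin{prop}\label{P:hit}
For $\beta>1$ there is $C=C(\beta,K)$ such that, for every $h\in\mathcal H$,
every $p$ and every Borel set $F\subset\Delta_\beta(p)$,
\[
\nu_h(F)\le C\,h_F(p)\,\PP(T_{E_p}<\zeta).
\]
\end{prop}

\begin{proof}
Let $\eps:=1/(2\Lambda\beta)$. Both sides are additive in $F$. So we may assume
that $F\subset B(z,\eps r)$, where $z\in\Delta_\beta(p)$ and $r:=d(p,z)$. Note
that $r/\beta<\delta(p)\le r$. Put $v:=h_F$.

By (\ref{inv}), $Z\in F$ holds $\Q^v_q$-a.e. for every $q$. If $q\in\Omega$ and
$d(q,z)=2\eps r$, a path from $q$ with $Z\in F$ leaves $B(q,\eps r)$ before
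$\zeta$. So Proposition \ref{P:carleson} gives $v(q)\le Cv(a')$, where
$a':=a(r/(2\beta),z)$. We have $t(p)-t(a')\ge3r^2/(4\beta^2)$, and $(a',p)$ is
$(\kappa/(4\beta),2r)$-admissible. Thus $v(a')\le Cv(p)$. A path from $p_0$ with
$Z\in F$ enters $\cB(z,2\eps r)$ at some first time $S<\zeta$. Hence, by Lemma
\ref{L:doubling},
\[
v(p_0)=\E[v(X_S);\,S<\zeta]\le Cv(p)\,\PP(T_{\cB(z,Mr)}<\zeta)
\le Cv(p)\,\PP(T_{D(Mr,z)}<\zeta).
\]

The set $E_p$ contains $\cB(p^+,\rho_p)$, where $p^+:=p+(0,2\rho_p^2)$. Also
$\delta(p^+)\ge\delta(p)/2$, $d(p^+,z)\le2r$ and $t(p^+)\le t(z)+2r^2$. By
(\ref{Dball}), the pair $(p^+,q)$ is $(1/(16M\beta),2Mr)$-admissible for every
$q\in D(Mr,z)$. Therefore
$\PP(T_{D(Mr,z)}<\zeta)\le C\,\PP(T_{E_p}<\zeta)$.
\end{proof}

The following proposition is the main step. Its weights are the same for all
$v$, and it involves only the values of $v$ at the chosen points.

\begin{prop}\label{P:split}
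Let $p_1,\dots,p_m\in\Omega$ satisfy $\delta(p_i)\le1$, and suppose the balls
$U_{p_i}$ are pairwise disjoint and contained in $\{t<t(p_0)\}$. Then there are
$w_1,\dots,w_m\ge0$ such that, for every $v\in\mathcal H$,
\[
\frac1J\,\max_j\ v(p_j)\,\PP(T_{E_{p_j}}<\zeta)\ \le\ \sum_{i=1}^m w_i\,v(p_i)
\ \le\ \Q^v\Bigl(\min_i T_{E_{p_i}}<\zeta\Bigr).
\]
\end{prop}

\begin{proof}
Let $\omega_i^q$ be the exit distribution of $X$ from $U_{p_i}$ under $\PP_q$.
Applying (H) to the functions $q\mapsto\omega_i^q(F)$, we get
$\omega_i^{p_i}\le J\omega_i^q$ for $q\in E_{p_i}$. By the Radon--Nikodym
theorem for kernels, there is a jointly Borel function $g_i$ with values in
$[0,1]$ such that
\begin{equation}\label{density}
g_i(q,y)\,\omega_i^q(dy)=J^{-1}\omega_i^{p_i}(dy),\qquad q\in E_{p_i}.
\end{equation}

Let $S_i:=T_{E_{p_i}}$, and let $S_i'$ be the first exit from $U_{p_i}$ after
$S_i$. Since $U_{p_i}$ is relatively compact in $\Omega_T$, $S_i<\zeta$ implies
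$S_i'<\zeta$. On $\{S_i<\zeta\}$ put
\[
\xi_i:=g_i(X_{S_i},X_{S_i'}),\qquad \pi_i:=\prod_{j:\,S_j<S_i}(1-\xi_j),
\]
and put $\xi_i:=\pi_i:=0$ otherwise. The balls are disjoint, so those $S_i$
which are less than $\zeta$ are distinct, and $S_j<S_i<\zeta$ implies
$S_j'\le S_i$. Thus $\pi_i$ is $\FF_{S_i}$-measurable. Summing in the order of
the $S_i$ gives $\sum_i\pi_i\xi_i=1-\prod_i(1-\xi_i)$. Hence
\begin{equation}\label{telescope}
\max_j\xi_j\ \le\ \sum_i\pi_i\xi_i\ \le\ 1_{\{\min_iS_i<\zeta\}} .
\end{equation}

Use (\ref{markov}) at $S_i'$, the strong Markov property at $S_i$,
(\ref{density}) and the mean value property of $v$. They give
\[
\Q^v[\pi_i\xi_i]
=\E\Bigl[\pi_i\int g_i(X_{S_i},y)\,v(y)\,\omega_i^{X_{S_i}}(dy);\ S_i<\zeta\Bigr]
=J^{-1}\,\E[\pi_i]\;v(p_i).
\]
In the same way $\Q^v[\xi_j]=J^{-1}\PP(S_j<\zeta)\,v(p_j)$. Set
$w_i:=J^{-1}\E[\pi_i]$ and integrate (\ref{telescope}) with respect to $\Q^v$.
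\end{proof}

\begin{thm}\label{T:max}
Let $\beta>1$ and $r_0:=r_K/(2M)$. There is $C=C(\beta,K)$ with the following
property. Let $u,h\in\mathcal H$, $\lambda>0$ and $0<r\le r_0$. Let $F\subset K$
be a Borel set such that, for each $z\in F$, the set
$\Gamma_\beta(z)\cap B(z,r)$ contains a point $p$ with $u(p)>\lambda h(p)$. Then
\begin{equation}\label{weak}
\lambda\,\nu_h(F)\le C\,\Q^u\bigl(d(X_s,F)<2r\text{ for some }s<\zeta\bigr).
\end{equation}
In particular,
\[
\nu_h\Bigl(\Bigl\{z\in K:\ \sup_{\Gamma_\beta(z)\cap B(z,r_0)}\frac uh>\lambda
\Bigr\}\Bigr)\le\frac{C\,u(p_0)}{\lambda}.
\]
\end{thm}

\begin{proof}
By inner regularity we may assume that $F$ is compact. For fixed $p$, the
condition $p\in\Gamma_\beta(z)\cap B(z,r)$ is open in $z$. So there is a finite
set $P\subset\{u>\lambda h\}$ which meets $\Gamma_\beta(z)\cap B(z,r)$ for every
$z\in F$, and all of whose points are at distance less than $r$ from $F$. Let
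$P'$ be a maximal subset of $P$ whose distinct points satisfy
\[
d(p,p')\ge\max\{\delta(p),\delta(p')\}/(8\beta).
\]

For each $p\in P$ there is $p'\in P'$ with $d(p,p')\le\delta(p)/(4\beta)$. If
$p\in\Gamma_\beta(z)$ and $\ell:=d(p,z)$, then $\delta(p)\le\ell$, and
\[
d(p',z)\le\frac{5\ell}4,\qquad \delta(p')>\frac{3\ell}{4\beta},\qquad
t(p')-t(z)>\frac{15\,\ell^2}{16\,\beta^2}.
\]
So $p'\in\Gamma_{2\beta}(z)$. We may therefore partition $F$ into Borel sets
$F(q)\subset\Delta_{2\beta}(q)$, $q\in P'$.

If $U_p$ meets $U_{p'}$, then $\delta(p)/3<\delta(p')<3\delta(p)$ and
$d(p,p')<2\delta(p)$. By the separation of $P'$ and a comparison of volumes,
each of the balls $U_p$, $p\in P'$, meets at most $C(n,\beta)$ others. Hence
$P'$ is a union of at most $C(n,\beta)+1$ disjoint classes, in each of which the
balls are disjoint. Apply Proposition \ref{P:split} to each class. We obtain
weights $w_p\ge0$, $p\in P'$, such that for all $v\in\mathcal H$ and $q\in P'$,
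\begin{equation}\label{weights}
\frac1J\,v(q)\,\PP(T_{E_q}<\zeta)\le\sum_{p\in P'}w_p\,v(p)
\le C\,\Q^v\bigl(d(X_s,F)<2r\text{ for some }s<\zeta\bigr).
\end{equation}

Now use Proposition \ref{P:hit}, the left inequality of (\ref{weights}) for
$v=h_{F(q)}$, and the bound $\sum_qh_{F(q)}\le h$. We get
\[
\nu_h(F)=\sum_{q\in P'}\nu_h(F(q))
\le C\sum_{q\in P'}\sum_{p\in P'}w_p\,h_{F(q)}(p)
\le C\sum_{p\in P'}w_p\,h(p)\le\frac C\lambda\sum_{p\in P'}w_p\,u(p).
\]
The right inequality of (\ref{weights}) for $v=u$ gives (\ref{weak}). The last
assertion follows because $\Q^u$ has mass $u(p_0)$.
\end{proof}

Let $\Sigma_{\beta,\lambda}(u,h)$ be the set of $z\in\partial\Omega$ which lie
in the closure of $\Gamma_\beta(z)\cap\{u>\lambda h\}$. It is a $G_\delta$ set.

\begin{cor}\label{C:density}
Let $u,h\in\mathcal H$, $\beta>1$ and $\lambda>0$. For every Borel set
$F\subset K\cap\Sigma_{\beta,\lambda}(u,h)$,
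\[
\lambda\,\nu_h(F)\le C(\beta,K)\,\nu_u(F).
\]
In particular, $\bigcap_{j\ge1}\Sigma_{\beta,j}(u,h)$ is $\nu_h$-null.
\end{cor}

\begin{proof}
We may assume that $F$ is compact. Let $r\downarrow0$ in (\ref{weak}). A path
which comes arbitrarily close to $F$ has a limit point in $F$ as
$s\uparrow\zeta$. By Theorem \ref{T:conv}, the right side of (\ref{weak}) tends
to $C\nu_u(F)$. For the last assertion, let $\lambda\to\infty$ and exhaust
$\partial_0\Omega$ by compact sets.
\end{proof}

To pass from this estimate to limits, we show that $Z$ determines all invariant
events. Put $\beta_0:=8/\kappa$.

\begin{lemma}\label{L:visit}
Let $h\in\mathcal H$. Then $\Q^h$-a.e. path with $Z\ne\infty$ visits
$\Gamma_{\beta_0}(Z)$ at times arbitrarily close to $\zeta$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the indicator of the invariant event that $Z\in K$ and
$X_s\notin\Gamma_{\beta_0}(Z)$ for all $s$ close to $\zeta$. Put $v:=h_\Phi$. It
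suffices to prove that $v(p_0)=0$.

For $r\le r_K/(2M)$, partition $K$ into finitely many Borel sets
$F_i\subset B(z_i,\kappa r/2)$ with $z_i\in K$, and put $p_i:=a(r,z_i)$. For
$z\in F_i$ we have $d(p_i,z)<2r$, $\delta(p_i)\ge\kappa r$ and
$t(p_i)-t(z)\ge\frac34\kappa^2r^2$. It follows that
\[
F_i\subset\Delta_{4/\kappa}(p_i),\qquad
E_{p_i}\subset\Gamma_{\beta_0}(z)\cap B(z,3r)\quad\text{for }z\in F_i .
\]
Write $S_i:=T_{E_{p_i}}$. By Proposition \ref{P:hit}, (H) and (\ref{inv}),
\[
\nu_v(F_i)\le C\,v_{F_i}(p_i)\,\PP(S_i<\zeta)
\le C\,\E[v_{F_i}(X_{S_i});\,S_i<\zeta]=C\,\Q^v(S_i<\zeta,\ Z\in F_i).
\]
Summing over $i$, we obtain
\[
v(p_0)\le C\,\Q^v\bigl(X\text{ visits }\Gamma_{\beta_0}(Z)\cap B(Z,3r)\bigr).
\]
As $r\downarrow0$, these events decrease to an event on which $\Phi=0$. Since
$\Q^v=\Phi\,\Q^h$, we conclude that $v(p_0)=0$.
\end{proof}

\begin{prop}[0-1 law]\label{P:01}
Let $h\in\mathcal H$ and let $\Phi$ be bounded and invariant. There is a Borel
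function $f$ on $\partial\Omega$ such that $\Phi=f(Z)$ holds $\Q^h$-a.e. on
$\{Z\ne\infty\}$.
\end{prop}

\begin{proof}
It is enough to treat $\Phi=1_A$. Let $h':=h_\Phi$, $h'':=h-h'$ and
\[
F:=\bigcap_{j\ge1}\Sigma_{\beta_0,j}(h',h'').
\]
By (\ref{inv}) and (\ref{mart}), $(h'/h)(X_s)\to1$ for $\Q^h$-a.e. path in $A$.
Lemma \ref{L:visit} then shows that $Z\in F$ holds $\Q^h$-a.e. on
$A\cap\{Z\ne\infty\}$. On the other hand, Corollary \ref{C:density} gives
$\Q^h(A^c,\ Z\in F)=\nu_{h''}(F)=0$. So we may take $f=1_F$.
\end{proof}

We can now prove the main theorem. Here $d\nu_u/d\nu_h$ is the density of the
part of $\nu_u$ which is absolutely continuous with respect to $\nu_h$.

\begin{thm}\label{T:Fatou}
Suppose that $X$ satisfies {\rm(H)}, as it does for the operators
{\rm(\ref{ops})}. Let $\Omega$ be a parabolic NTA domain, and let $u$ and $h$ be
nonnegative parabolic functions in $\Omega_T$. Then for $\nu_h$-a.e.
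$z\in\partial\Omega$ and every $\beta>1$, the function $h$ is positive in
$\Gamma_\beta(z)$ near $z$, and
\[
\lim_{\Gamma_\beta(z)\ni p\to z}\frac{u(p)}{h(p)}=\frac{d\nu_u}{d\nu_h}(z)<\infty .
\]
At almost every $z$ for the part of $\nu_u$ singular to $\nu_h$, the ratio $h/u$
tends to $0$ in every $\Gamma_\beta(z)$.
\end{thm}

\begin{proof}
Let $g:=u+h$, and let $W$ be the limit (\ref{mart}) for the pair $u\le g$. By
Proposition \ref{P:01}, $W=f(Z)$ holds $\Q^g$-a.e. on $\{Z\ne\infty\}$, for some
Borel $f:\partial\Omega\to[0,1]$. Thus
\begin{equation}\label{RN}
\nu_u=f\,\nu_g,\qquad \nu_h=(1-f)\,\nu_g .
\end{equation}

Fix $\beta$ and $K$. If the zeros of $g$ in $\Gamma_\beta(z)$ accumulate at $z$,
then $z\in\bigcap_j\Sigma_{\beta,j}(1,g)$. By Corollary \ref{C:density}, such
points $z$ form a $\nu_g$-null set.

For rational $b\in[0,1]$, define $g^b(p):=\Q^g_p[\,|W-b|\,]$. By (\ref{inv}) and
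(\ref{mart}),
\[
g^b\in\mathcal H,\qquad |u-bg|\le g^b\ \text{ in }\Omega_T,\qquad
\nu_{g^b}=|f-b|\,\nu_g .
\]
Let $C_0$ be the constant of Corollary \ref{C:density}. For every Borel set
$F\subset K\cap\Sigma_{\beta,\lambda}(g^b,g)$ we have
\[
\lambda\,\nu_g(F)\le C_0\int_F|f-b|\,d\nu_g .
\]
So $C_0|f-b|\ge\lambda$ holds $\nu_g$-a.e. on
$K\cap\Sigma_{\beta,\lambda}(g^b,g)$. Discard the exceptional sets for all
rational $b$ and $\lambda$. For the remaining $z\in K$ and all rational
$b\in[0,1]$,
\[
\limsup_{\Gamma_\beta(z)\ni p\to z}\Bigl|\frac{u(p)}{g(p)}-b\Bigr|
\le\limsup_{\Gamma_\beta(z)\ni p\to z}\frac{g^b(p)}{g(p)}\le C_0\,|f(z)-b| .
\]
Letting $b\to f(z)$, we see that $u/g\to f(z)$ in $\Gamma_\beta(z)$.

Now let $\beta$ run through the integers greater than $1$, and let $K$ exhaust
$\partial_0\Omega$. For $\nu_g$-a.e. $z$ we have $u/g\to f(z)$ and
$h/g\to1-f(z)$ in every forward cone. By (\ref{RN}), $\nu_h$ is carried by
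$\{f<1\}$, where $d\nu_u/d\nu_h=f/(1-f)$, and the singular part of $\nu_u$ is
carried by $\{f=1\}$. Both assertions follow.
\end{proof}

\begin{remark}
By linearity, the limit of $u/h$ also exists $\nu_h$-a.e. when $u$ is a
difference of nonnegative parabolic functions. This is the case if $u$ is
parabolic and $u\ge-C(1+h)$.
\end{remark}

A bounded ratio is determined by its limits.

\begin{cor}
Suppose $\Omega_T$ is bounded, $u,h\in\mathcal H$ and $u\le Ch$. Let
$\varphi(z)$ be the limit of $u/h$ through forward cones at $z$. Then
$u(p)=\Q^h_p[\varphi(Z)]$ for every $p\in\Omega_T$.
\end{cor}

\begin{proof}
Every path has a limit point on $\partial\Omega$, so
$\nu_u(\partial\Omega)=u(p_0)$ by Theorem \ref{T:conv}. Since
$\nu_u\le C\nu_h$, Theorem \ref{T:Fatou} gives $u(p_0)=\int\varphi\,d\nu_h$. The
point $p_0$ is arbitrary and $\varphi$ does not depend on it.
\end{proof}

\section{Relative Fatou's Theorem for Integrals of Kernel Functions}

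Nonnegative solutions are often given as integrals of kernel functions, as in
\cite{Ke} and \cite{FGS}. We first express $\nu_h$ through such a
representation.

\begin{prop}\label{P:kernel}
Let $\KK\ge0$ be a Borel function on $\Omega_T\times\partial\Omega$. Suppose
that, for each $z$, the function $\KK(\cdot,z)$ is parabolic, is bounded outside
every neighborhood of $z$, and tends to $0$ at every point of
$\partial_0\Omega\setminus\{z\}$. Let $\mu$ be a $\sigma$-finite measure such
that $h=\int\KK(\cdot,z)\,\mu(dz)$ belongs to $\mathcal H$. Then
$\nu_h(dz)=\KK(p_0,z)\,\mu(dz)$.
\end{prop}

\begin{proof}
Fix $z$ and let $v:=\KK(\cdot,z)$. For $\eps>0$, bounded convergence gives
\[
\Q^v(d(X_{\tau_k},z)>\eps)=\E[v(X_{\tau_k});\ d(X_{\tau_k},z)>\eps]
\longrightarrow0 .
\]
So $z$ is a limit point of $\Q^v$-a.e. path, and $Z=z$ by Theorem \ref{T:conv}.
By Fubini's theorem, $\Q^h$ and $\int\Q^{\KK(\cdot,z)}\mu(dz)$ agree on each
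$\FF_{\tau_k}$. Hence they are equal, and the proposition follows.
\end{proof}

Let $L=\operatorname{div}(A\nabla)$ be as in (\ref{ops}). Aronson \cite{A}
proved that its fundamental solution $G(x,t;y,0)$ has Gaussian upper and lower
bounds. He also proved that every nonnegative solution $v$ in $\RR^n\times(0,T)$
equals $\int G(x,t;y,0)\,\mu_v(dy)$ for a unique Radon measure $\mu_v$.
Proposition \ref{P:kernel} applies with $\KK=G$, and $G(p_0;y,0)>0$ for all $y$.
So Theorem \ref{T:Fatou} has the following consequence.

\begin{cor}
Let $u$ and $h$ be nonnegative solutions of
$\partial_tv=\operatorname{div}(A\nabla v)$ in $\RR^n\times(0,T)$. Then for
$\mu_h$-a.e. $y\in\RR^n$ and every $\beta>0$,
\[
\lim_{t\downarrow0}\ \sup_{|x-y|<\beta\sqrt t}\
\Bigl|\frac{u(x,t)}{h(x,t)}-\frac{d\mu_u}{d\mu_h}(y)\Bigr|=0 .
\]
\end{cor}

Finally we show that the approach regions are optimal. Let $n=1$,
$L=\partial_x^2$ and $\Omega=(0,\infty)\times(0,\infty)$. The kernel function at
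the lateral point $(0,\tau)$, $\tau>0$, is
\[
\KK((x,t),\tau)=\frac1{x^2}\,\psi\Bigl(\frac{t-\tau}{x^2}\Bigr),\qquad
\psi(y):=\frac{y^{-3/2}e^{-1/(4y)}}{\sqrt{4\pi}}\ \ (y>0),\qquad
\psi(y):=0\ \ (y\le0).
\]
It satisfies the hypotheses of Proposition \ref{P:kernel}. The function $\psi$
is uniformly continuous and tends to $0$ at $\pm\infty$. Near its vertex,
$\Gamma_\beta((0,\tau))$ is the translate by $(0,\tau)$ of
\[
\Gamma_\beta:=\{(x,s):\ x>0,\ \ \beta^{-2}x^2<s<\beta^2x^2\}.
\]
Let $(x_j,s_j)\to(0,0)$ with $x_j>0$. If this sequence eventually lies in some
$\Gamma_\beta$, Theorem \ref{T:Fatou} shows that $(u/h)(x_j,\tau+s_j)$ converges
at $\nu_h$-a.e. lateral point $(0,\tau)$, for all $u,h\in\mathcal H$. The
converse is also true.

\begin{thm}\label{T:sharp}
Suppose there is no $\beta$ such that $(x_j,s_j)\in\Gamma_\beta$ for all large
$j$. Then there are a non-atomic probability measure $\mu$ on $[1,3]$ and a
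Borel set $F$ such that
\[
h:=\int\KK(\cdot,\tau)\,\mu(d\tau)\qquad\text{and}\qquad
u:=\int_F\KK(\cdot,\tau)\,\mu(d\tau)
\]
have the following property. For $\mu$-a.e. $\tau$, the ratio
$(u/h)(x_j,\tau+s_j)$ is defined and tends to $0$ along one subsequence, and is
defined and tends to $1$ along another.
\end{thm}

By Proposition \ref{P:kernel}, $\mu$ and $\nu_h$ have the same null sets when
$t(p_0)>3$. The choice $s_j=0$ shows that convergence fails along the normal,
even for a bounded ratio.

\begin{proof}
After passing to a subsequence, $s_j/x_j^2$ leaves every compact subset of
$(0,\infty)$, so that $\psi(s_j/x_j^2)\to0$. Put $b_j:=s_j-x_j^2$. Then
$b_j\to0$, and $b_j\ne0$ for large $j$. Let $\eps_j:=4^{-j^2}$. We pass to a
further subsequence for which $\sum_j|b_j|\le1$, all $b_j\ne0$, and the
following conditions hold, with $e_j:=\sum_{i>j}|b_i|$:
\begin{description}
\item[(a)] $\psi(s_j/x_j^2)\le\eps_j$;
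\item[(b)] $\psi((s_j+b)/x_j^2)\le\eps_j$ whenever $j\ge2$ and
$|b|\ge|b_{j-1}|/2$;
\item[(c)] $e_j\le|b_j|/2$, and $|\psi(y)-\psi(y')|\le\eps_j$ whenever
$|y-y'|\le e_j/x_j^2$.
\end{description}
This can be done inductively. Conditions (a) and (b) hold if the $j$-th term is
taken far enough out, and (c) only requires the later terms to be small enough.

Let $m$ be the product measure on $\{0,1\}^{\mathbf N}$ under which
$\omega_j=1$ has probability $1/2$ for odd $j$ and $2^{-j}$ for even $j$. Put
$Y(\omega):=2+\sum_j\omega_jb_j$. If $\omega$ and $\omega'$ first differ at the
index $i$, then $|Y(\omega)-Y(\omega')|\ge|b_i|/2$ by (c). So $Y$ is a
continuous injection, and the image $\mu$ of $m$ under $Y$ is non-atomic. For
$m$-a.e. $\omega$ the sum $\sum_i\omega_{2i}$ is finite. Let $f(\omega):=1$ if
this sum is finite and odd, and $f(\omega):=0$ otherwise. Let $F:=Y(\{f=1\})$.

Fix $\tau=Y(\omega)$ and an index $j\ge2$ with $\omega_j=0$. Then
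\[
x_j^2\,h(x_j,\tau+s_j)
=\int\psi\Bigl(\frac{s_j+Y(\omega)-Y(\omega')}{x_j^2}\Bigr)\,m(d\omega').
\]
If $\omega'$ differs from $\omega$ before the index $j$, the integrand is at
most $\eps_j$, by (b) and because $|b_i|$ decreases. If $\omega'$ agrees with
$\omega$ up to and including $j$, it is at most $2\eps_j$, by (a) and (c). The
remaining $\omega'$ form the cylinder
\[
C_j:=\{\omega':\ \omega'_i=\omega_i\text{ for }i<j,\ \ \omega'_j=1\}.
\]
On $C_j$ the integrand is within $\eps_j$ of $\psi(1)$, by (c) and because
$s_j-b_j=x_j^2$. The same computation applies to $u$, with the additional factor
$f(\omega')$. Hence
\[
x_j^2\,h(x_j,\tau+s_j)=\psi(1)\,m(C_j)+O(\eps_j),\qquad
x_j^2\,u(x_j,\tau+s_j)=\psi(1)\int_{C_j}f\,dm+O(\eps_j).
\]
Since $m(C_j)\ge2^{-j(j+1)/2}$, we have $\eps_j/m(C_j)\to0$. So along the
indices with $\omega_j=0$, the denominator is eventually positive and
\[
\frac uh(x_j,\tau+s_j)=\frac1{m(C_j)}\int_{C_j}f\,dm+o(1).
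\]

For $m$-a.e. $\omega$, we have $\omega_j=0$ for all large even $j$ and for
infinitely many odd $j$. Conditionally on $C_j$, all even coordinates of
$\omega'$ beyond $j$ vanish with probability at least $1-2^{-j}$. Therefore the
average of $f$ over $C_j$ tends to $1-f(\omega)$ along these even indices, and
to $f(\omega)$ along these odd indices.
\end{proof}

\end{document}
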